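\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Icon}{\mathbf{Icon}}
\newcommand{\Gray}{\mathbf{Gray}_{icon}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Strictification and the rigidity of products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gurski's theorem that strictification of bicategories is a symmetric monoidal functor from the cartesian product to the Gray tensor product. Every constraint and every axiom is located in a contractible category, so the structure exists and is essentially unique.
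\end{abstract}

\maketitle

\section*{Introduction}

A coherence theorem replaces a weak structure by a stricter one, and to use it one dimension higher we must know how the replacement treats products. For bicategories the replacement is the 2-category $\st X$ of strings of 1-cells in $X$. In proving coherence for tricategories, Gordon, Power, and Street \cite{gps} constructed a comparison
\[
\st X \otimes \st Y \to \st(X \times Y),
\]
where $\otimes$ is the Gray tensor product. Gurski \cite{gur} observed that this is natural only up to an invertible icon. He then proved that, with icons as 2-cells, $\st$ is a symmetric monoidal functor between monoidal bicategories.

The proof in \cite{gur} has several stages. It exhibits $\st$ as a left 2-adjoint, makes the right adjoint lax monoidal, and obtains an oplax structure on $\st$ by doctrinal adjunction. The oplax constraints are shown to be pseudo-inverse to the comparison above, and the monoidal data are obtained as mates. The braiding is then constructed, and its axioms checked, separately. Campbell \cite{cam} has since shown that $\st$ underlies a symmetric multifunctor on Verity's multicategory of bicategories, and that the cartesian product represents this multicategory up to equivalence. That approach uses a three-dimensional universal property of $\st$ and the theory of enriched multicategories. A model-categorical comparison of the Gray and cartesian products is given in \cite{cam2}.

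Our proof rests on one observation: \emph{every pseudonatural endomorphism of $X_1 \times \cdots \times X_n$ is uniquely isomorphic to the identity}. Such an endomorphism can do nothing when the $X_j$ are finite ordinals, and every cell of a bicategory is detected by ordinals. Now each vertex of each diagram in the definition of a symmetric monoidal structure on $\st$ is equivalent to $X_1 \times \cdots \times X_n$ and has a free underlying category. It follows that the transformations between two such vertices form a contractible category. This gives the comparison, its pseudo-inverse, the four modifications, and the five axioms at once. We need no adjunction for $\st$, no mates, and no formula for any constraint, and coherence for bicategories is used only in the construction of $\st$. No result of \cite{gur} is assumed.

The strategy is that of acyclic models \cite{em}, as used in the Eilenberg--Zilber theorem \cite{ez}; rigid test objects play a similar part in \cite{bsp}. Probing a bicategory by ordinals and icons is the idea of the 2-nerve of Lack and Paoli \cite{lp}. The preliminary results are all known, and are credited where they appear. What is offered as new is the deduction of the theorem from Lemma \ref{rigid}, together with the resulting uniqueness.

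The first three sections set up icons, the Gray tensor product, and strictification. The fourth proves the rigidity of products. The fifth deduces the main result, Theorem \ref{main}.

\section{Icons}

Here we fix conventions and recall when a weak functor can be made strict without changing its source.

\begin{notation}
\emph{Functor} means pseudofunctor and \emph{transformation} means pseudonatural transformation; the prefix ``2-'' indicates strictness. We write $*$ for horizontal composition and $\cdot$ for vertical composition. The constraints of a functor $F$ are $F_2 : Fg * Ff \Rightarrow F(g*f)$ and $F_0 : I \Rightarrow FI$. The terminal 2-category is $\one$.
\end{notation}

Let $F,G : X \to Y$ be functors which agree on objects. An \emph{icon} $\alpha : F \Rightarrow G$ is a family of 2-cells $\alpha_f : Ff \Rightarrow Gf$, natural in the 1-cell $f$, with
\[
\alpha_{g*f} \cdot F_2 = G_2 \cdot (\alpha_g * \alpha_f), \qquad \alpha_I \cdot F_0 = G_0 .
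\]
Small bicategories, functors, and icons form a 2-category $\Icon$, whose equivalences are the functors that are bijective on objects and equivalences on hom-categories \cite[\S\S 3--4]{icons}. It has finite products, formed as usual. Let $i : \Gray \to \Icon$ be the inclusion of the 2-categories, the 2-functors, and all icons between them.

For 2-functors $P,Q : K \to L$, let $\Hom(P,Q)$ be the category of transformations and modifications, formed in a larger universe if necessary. We orient the naturality cell of $\theta : P \Rightarrow Q$ at $H : X \to Y$ as
\[
\theta_H : QH \circ \theta_X \Rightarrow \theta_Y \circ PH,
\quad\text{so that}\quad
\theta_{HH'} = (\theta_H * PH') \cdot (QH * \theta_{H'}).
\]
Two standard facts will be used. A transformation whose components are equivalences is an equivalence. Also, if each $\theta_X$ is replaced by an isomorphic 1-cell, then conjugating the $\theta_H$ gives a transformation isomorphic to $\theta$.

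\begin{definition}
A 2-category is \emph{cofibrant} if its underlying category is free on a graph.
\end{definition}

The name and the next lemma go back to Lack \cite{model}. We need nothing about model categories.

\begin{lemma}\label{lift}
If $A$ and $B$ are 2-categories and $A$ is cofibrant, then every functor $F : A \to B$ is isomorphic in $\Icon$ to a 2-functor $F'$ which agrees with $F$ on the generating 1-cells.
\end{lemma}

\begin{proof}
For a path of generators $f = f_k * \cdots * f_1$, put $F'f = Ff_k * \cdots * Ff_1$. Let $\tau_f : F'f \Rightarrow Ff$ be the composite of constraints of $F$, meaning $F_0$ when $k=0$. The functor axioms give $\tau_{g*f} = F_2 \cdot (\tau_g * \tau_f)$. For $\sigma : f \Rightarrow f'$ put $F'\sigma = \tau_{f'}^{-1} \cdot F\sigma \cdot \tau_f$. This preserves vertical composites, and it preserves horizontal ones by naturality of $F_2$. So $F'$ is a 2-functor and $\tau$ is an invertible icon.
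\end{proof}

\section{The Gray tensor product}

We need to know that $A \otimes B$ is equivalent to $A \times B$, and that it is cofibrant when $A$ and $B$ are. Both facts follow from the classical description of $\otimes$ \cite{gray,gps,gbook}, which we recall.

For 2-categories $A,B,C$, a functor $F : A \times B \to C$ is \emph{cubical} if $F_0$ is the identity and $F_2$ is the identity at $(f',g') * (f,g)$ whenever $f'$ or $g$ is an identity. There is a cubical functor $c : A \times B \to A \otimes B$, natural and bijective on objects, through which every cubical functor factors by a unique 2-functor. The underlying category of $A \otimes B$ is generated by arrows $f \otimes y$ and $x \otimes g$, for objects $x,y$ and 1-cells $f,g$, subject only to the functoriality of each $- \otimes y$ and each $x \otimes -$. The product $\otimes$ makes the ordinary category of 2-categories symmetric monoidal, with unit $\one$. We write $a,l,r,b$ for the associativity, unit, and symmetry isomorphisms of both $\otimes$ and $\times$.

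Let $\pi : A \otimes B \to A \times B$ be the 2-functor with $\pi c = 1$. Its coordinates are the projections $A \otimes B \to A \otimes \one \cong A$ and $A \otimes B \to \one \otimes B \cong B$. Hence, as in any symmetric monoidal category with terminal unit, $\pi$ is natural and commutes with $a,l,r,b$.

Part (2) below was derived from the universal property of $\otimes$ by Bourke and Gurski \cite{bg}. The argument we use is a form of the pseudolimit argument of \cite{bkp}.

\begin{lemma}\label{tensor}
Let $A$ and $B$ be 2-categories.
\begin{enumerate}
\item If $A$ and $B$ are cofibrant, then so is $A \otimes B$.
\item The 2-functor $\pi : A \otimes B \to A \times B$ is an equivalence in $\Icon$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the presentation above shows that the underlying category is free on those $f \otimes y$ and $x \otimes g$ in which $f$ and $g$ are generators.

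For (2), put $G = c\pi$; we need an invertible icon $1 \Rightarrow G$. Let $E$ have the objects of $A \otimes B$. Its 1-cells are pairs $(w,\nu)$ with $w$ a 1-cell of $A \otimes B$ and $\nu : w \Rightarrow Gw$ invertible. Its 2-cells $(w,\nu) \Rightarrow (w',\nu')$ are the $\sigma : w \Rightarrow w'$ with $\nu' \cdot \sigma = G\sigma \cdot \nu$. The functor axioms for $G$ make $E$ a 2-category, with identities $(I,G_0)$ and composition
\[
(w',\nu') * (w,\nu) = \big(w' * w,\ G_2 \cdot (\nu' * \nu)\big).
\]
A 2-functor which is a section of the forgetful 2-functor $p : E \to A \otimes B$ is exactly an icon of the required kind.

Since $Gc = c$, we have $Gc\sigma = c\sigma$ for every 2-cell $\sigma$, as well as $c_2 = G(c_2) \cdot G_2$ and $c_0 = G(c_0) \cdot G_0$. These equations say that $c$ lifts to a functor $\tilde c : A \times B \to E$ with $\tilde c h = (ch,1)$ on 1-cells. It is cubical because $p$ reflects identity 2-cells, so $\tilde c = Rc$ for a 2-functor $R$. Then $pRc = c$, and hence $pR = 1$.
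\end{proof}

Whiskering with an equivalence is fully faithful. So for 2-cells $\alpha : F \Rightarrow F'$ and $\beta : G \Rightarrow G'$ of $\Gray$ there is a unique icon $\alpha \otimes \beta : F \otimes G \Rightarrow F' \otimes G'$ with
\[
\pi * (\alpha \otimes \beta) = (\alpha \times \beta) * \pi .
\]
By uniqueness $\otimes$ is a 2-functor, and by definition $\pi$ is 2-natural. The constraints $a,l,r,b$ of $\otimes$ are 2-natural, since whiskering with copies of $\pi$ reduces this to the same statement for $\times$. Thus $\Gray$, like $\Icon$, is symmetric monoidal in the $\mathbf{Cat}$-enriched sense. We regard both as symmetric monoidal bicategories whose structural 2-cells are identities. The components of $\alpha \otimes \beta$ at $f \otimes y$ and $x \otimes g$ are $\alpha_f \otimes Gy$ and $Fx \otimes \beta_g$, so this is the structure considered in \cite{gur}.

\section{Strictification}\label{strict}

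This section recalls the functor $\st$ from \cite{gps,gbook} and extends it to icons.

The 2-category $\st X$ has the objects of the bicategory $X$, and its 1-cells are strings of composable 1-cells of $X$, composed by concatenation. In particular, \emph{$\st X$ is cofibrant}. Write $e(w)$ for the left-bracketed composite of a string $w$, with $e(\varnothing) = I$. A 2-cell $w \Rightarrow w'$ is a 2-cell $e(w) \Rightarrow e(w')$ of $X$. Horizontal composition of 2-cells is that of $X$, conjugated by the coherence isomorphisms $e(w') * e(w) \cong e(w'w)$. These isomorphisms, with $e_0 = 1$, make $e : \st X \to X$ a functor. For a functor $F$, the 2-functor $\st F$ applies $F$ to each letter of a string. On 2-cells it applies $F$ and conjugates by the constraints of $F$.

Let $\eta_X : X \to \st X$ be the inclusion of the strings of length one, with constraints represented by identity 2-cells. The definitions give $\st F \circ \eta = \eta \circ F$. The functor $\eta_X$ is the identity on objects and is locally fully faithful, and each string $w$ is isomorphic to $\eta e(w)$. Therefore \emph{$\eta_X$ is an equivalence in $\Icon$}.

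For an icon $\alpha : F \Rightarrow G$ there is consequently a unique icon $\st\alpha : \st F \Rightarrow \st G$ with $\st\alpha * \eta = \eta * \alpha$. By uniqueness $\st : \Icon \to \Gray$ is a 2-functor, and by definition $\eta : 1 \Rightarrow i \circ \st$ is 2-natural. The icon axioms force $\st\alpha$ to act letter by letter, so this is the 2-functor considered in \cite{gur}.

\section{Rigidity}

We come to the central lemma. Fix $n \geq 0$, and let $\Pi : \Icon^n \to \Icon$ send $X = (X_1,\dots,X_n)$ to $X_1 \times \cdots \times X_n$. Call a category \emph{contractible} if it is nonempty and has exactly one morphism from any object to any object. All its morphisms are then invertible.

Regard $[k] = \{0 < \cdots < k\}$ as a 2-category with only identity 2-cells, and let $u$ be the arrow $0 \to 1$ of $[1]$. We use two properties of functors from ordinals to a bicategory $Z$.

\begin{itemize}
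\item[(O1)] A string of $k$ composable 1-cells of $Z$ gives a 2-functor $[k] \to \st Z$, and hence, composing with $e$, a functor $F : [k] \to Z$ sending the generating arrows to those 1-cells. It has $F_0 = 1$, and for $k=2$ it has $F_2 = 1$ at the pair of generators.
\item[(O2)] If $F,F' : [1] \to Z$ agree on objects, then every 2-cell $Fu \Rightarrow F'u$ is the component at $u$ of an icon $F \Rightarrow F'$. Indeed, take $F'_0 \cdot F_0^{-1}$ as the component at each identity. Every composable pair in $[1]$ contains an identity, so the composition axiom follows from the unit axioms of $F$ and $F'$ and naturality of the unitors of $Z$.
\end{itemize}

\begin{lemma}\label{rigid}
The category $\Hom(\Pi,\Pi)$ is contractible.
\end{lemma}

\begin{proof}
Let $\theta : \Pi \Rightarrow \Pi$. It suffices to show that there is exactly one modification $m : 1 \Rrightarrow \theta$, and that it is invertible.

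Write $\Delta[k] = ([k],\dots,[k])$ and let $d : [k] \to [k]^n$ be the diagonal. The coordinates of a functor $F : [k] \to \Pi X$ form a 1-cell $\bar F : \Delta[k] \to X$ with $F = \Pi \bar F \circ d$. Functors joined by an icon agree on objects, so the icons $\theta_{\bar F}$ with $k=0$ show that every $\theta_X$ is the identity on objects. Since $[k]^n$ is a poset, $\theta_{\Delta[k]}$ is therefore the identity functor. Note also that every icon between functors into $[k]^n$ is an identity.

Each $F : [k] \to \Pi X$ thus has an invertible icon
\[
t_F = \theta_{\bar F} * d : F \Rightarrow \theta_X \circ F.
\]
For $G : [j] \to [k]$, $\alpha : F \Rightarrow F'$, and $H : X \to Y$, we have
\begin{align}
t_{FG} &= t_F * G, \label{one}\\
t_{F'} \cdot \alpha &= (\theta_X * \alpha) \cdot t_F, \label{two}\\
t_{\Pi H \circ F} &= (\theta_H * F) \cdot (\Pi H * t_F). \label{three}
\end{align}
Here \eqref{one} is the composition axiom for $\theta$ at $\bar F \circ (G,\dots,G)$, using $\theta_{(G,\dots,G)} = 1$. Equation \eqref{two} is naturality of $\theta$ in 2-cells, and \eqref{three} is the composition axiom at $H \circ \bar F$.

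The axiom for a modification $m : 1 \Rrightarrow \theta$ is
\begin{equation}\label{mod}
m_Y * \Pi H = \theta_H \cdot (\Pi H * m_X).
\end{equation}
Since $m_{\Delta[k]}$ must be the identity, taking $H = \bar F$ and whiskering with $d$ gives
\begin{equation}\label{forced}
m_X * F = t_F \qquad \text{for all } F : [k] \to \Pi X.
\end{equation}
Every 1-cell of $\Pi X$ has the form $Fu$ by (O1), so there is at most one $m$.

For existence, given a 1-cell $f$ of $\Pi X$, choose $F : [1] \to \Pi X$ with $Fu = f$ and put $(m_X)_f = (t_F)_u$. This 2-cell is invertible. By (O2) and \eqref{two}, every $\sigma : Fu \Rightarrow F'u$ satisfies
\[
(t_{F'})_u \cdot \sigma = \theta_X(\sigma) \cdot (t_F)_u .
\]
Taking $\sigma = 1$ shows that $(m_X)_f$ is independent of $F$, and general $\sigma$ shows that it is natural in $f$. Every arrow of $[k]$ is $Gu$ for some $G : [1] \to [k]$, so \eqref{one} now gives \eqref{forced}, component by component, for all $k$. The unit and composition axioms for $m_X$ are then those for the icons $t_F$, where $F$ is as in (O1) with $k=0$ and $k=2$ respectively. Finally, by \eqref{forced}, equation \eqref{three} is \eqref{mod} whiskered with $F$. As every 1-cell has the form $Fu$, this proves \eqref{mod}.
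\end{proof}

\section{Monoidal structure}

It remains to transfer rigidity to the 2-functors that occur in the definition of a monoidal structure on $\st$. We abbreviate $\st$ to $S$.

\begin{definition}
A \emph{word} in $X_1,\dots,X_n$ is a bracketed Gray tensor product of copies of $\one$ and terms $S(V)$, where each $V$ is a bracketed cartesian product of variables and copies of $\one$, and each variable occurs exactly once in total. A word defines a 2-functor $\Icon^n \to \Gray$.
\end{definition}

For example, $S(X \times Y)$ and $(SY \otimes \one) \otimes S(\one \times X)$ are words in $X,Y$.

\begin{proposition}\label{words}
If $P$ and $Q$ are words in the same variables, then $\Hom(P,Q)$ is contractible.
\end{proposition}

\begin{proof}
Both $\eta$ and $\pi$ are 2-natural, and their components are equivalences in $\Icon$. By induction on the word, $iP$ is therefore equivalent to the 2-functor obtained by deleting each $S$ and changing each $\otimes$ to $\times$. That 2-functor is isomorphic to $\Pi$. The same holds for $iQ$, so $\Hom(iP,iQ) \simeq \Hom(\Pi,\Pi)$, which is contractible by Lemma \ref{rigid}.

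Now $\Hom(P,Q)$ is the full subcategory of $\Hom(iP,iQ)$ on the transformations whose components are 2-functors, so we need only show that it is nonempty. Take any $\theta : iP \Rightarrow iQ$. Each $PX$ is cofibrant by Section \ref{strict} and Lemma \ref{tensor}(1), so Lemma \ref{lift} lets us replace each $\theta_X$ by an isomorphic 2-functor.
\end{proof}

We spell out what it means for $S$ to be a symmetric monoidal functor \cite{gps,ds,loop,sp}. The data are transformations
\[
\chi : SX \otimes SY \to S(X \times Y), \qquad \iota : \one \to S\one,
\]
each part of an adjoint equivalence, and invertible modifications
\begin{align*}
\omega &: Sa \circ \chi \circ (\chi \otimes 1) \Rrightarrow \chi \circ (1 \otimes \chi) \circ a, &
\gamma &: Sl \circ \chi \circ (\iota \otimes 1) \Rrightarrow l,\\
U &: Sb \circ \chi \Rrightarrow \chi \circ b, &
\delta &: Sr \circ \chi \circ (1 \otimes \iota) \Rrightarrow r.
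\end{align*}
Some sources reverse these modifications or move the isomorphisms $a,l,r,b$ to the other side, which makes no difference. There are two monoidal axioms, two braiding axioms, and one symmetry axiom. The structural 2-cells of $\Icon$ and $\Gray$ are identities, so with whiskerings suppressed and $XY$ written for $X \times Y$ the axioms read
\begin{align*}
(1 \otimes \omega_{Y,Z,W}) \cdot \chi_{1,a} \cdot \omega_{X,YZ,W} \cdot (\omega_{X,Y,Z} \otimes 1) \cdot \chi_{a,1}
 &= \omega_{X,Y,ZW} \cdot \omega_{XY,Z,W},\\
(1 \otimes \gamma_Y) \cdot \chi_{1,l} \cdot \omega_{X,\one,Y}
 &= (\delta_X \otimes 1) \cdot \chi_{r,1},\\
(1 \otimes U_{X,Z}) \cdot \chi_{1,b} \cdot \omega_{Y,X,Z} \cdot (U_{X,Y} \otimes 1) \cdot \chi_{b,1}
 &= \omega_{Y,Z,X} \cdot U_{X,YZ} \cdot \omega_{X,Y,Z},\\
(U_{X,Z} \otimes 1) \cdot \chi_{b,1} \cdot \omega^{-1}_{X,Z,Y} \cdot (1 \otimes U_{Y,Z}) \cdot \chi_{1,b}
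 &= \omega^{-1}_{Z,X,Y} \cdot U_{XY,Z} \cdot \omega^{-1}_{X,Y,Z},\\
U_{Y,X} \cdot U_{X,Y} &= 1.
\end{align*}
Here $\chi_{a,1}$ is the naturality cell of $\chi$ at the 1-cell $(a,1)$ of $\Icon^2$, and similarly for the others.

\begin{thm}\label{main}
The 2-functor $\st : \Icon \to \Gray$ admits the structure of a symmetric monoidal functor between symmetric monoidal bicategories. More precisely, transformations $\chi$ and $\iota$ as above exist and are unique up to unique isomorphism. Every choice of them extends to such a structure, and determines $\omega,\gamma,\delta,U$ uniquely.
\end{thm}

\begin{proof}
The sources and targets of $\chi$ and $\iota$ are words, so by Proposition \ref{words} these transformations exist and are unique up to unique isomorphism. Any transformation $P \Rightarrow Q$ between words is part of an adjoint equivalence: choose any transformation $Q \Rightarrow P$, and take the unique possible unit and counit. These are invertible, and the triangle identities hold by uniqueness. Each of $\omega,\gamma,\delta,U$ is to be a morphism between two given objects of some $\Hom(P,Q)$ with $P,Q$ words. So it exists, is unique, and is invertible.

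The axioms also follow from Proposition \ref{words}, once we know that the two sides of each are parallel modifications between transformations of words. The factors coming from $\omega,\gamma,\delta,U$ are modifications, since modifications are preserved by substituting 2-functors for the variables, by tensoring, and by whiskering. Each remaining factor is a whiskering of a family $\chi_{s_X}$, where $s : V \Rightarrow V'$ is a 2-natural transformation between 2-functors $\Icon^n \to \Icon^2$, such as $s = (a,1)$. By the composition axiom for $\chi$, the modification axiom for this family at $H : X \to Y$ is
\[
\chi_{s_Y \circ VH} = \chi_{V'H \circ s_X},
\]
which holds because $s$ is 2-natural. Finally, the boundaries of consecutive factors, and of the two sides, are matched using only the 2-functoriality of $\otimes$ and $S$, the 2-naturality of $a,l,r,b$, and the symmetric monoidal category axioms for $a,l,r,b$. These apply to naturality cells as well as to components, so the boundaries agree as transformations. The two sides of each axiom are thus parallel morphisms in a contractible category, and are equal.
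\end{proof}

\begin{remark}
The proof needs no formula for $\chi$, but it supplies the familiar one. Since $e\eta = 1$, the functors $e$ are the components of a pseudo-inverse of $\eta$. Hence the composites $\eta \circ (e \times e) \circ \pi : SX \otimes SY \to S(X \times Y)$ form a transformation in $\Icon$, and any 2-functors isomorphic to them may serve as the components of $\chi$. Lemma \ref{lift} gives such 2-functors, with
\[
\chi(f \otimes y) = (f,I_y), \qquad \chi(x \otimes g) = (I_x,g)
\]
on generators. The comparison used in \cite{gps,gur} comes with an invertible icon $e \circ \chi \circ c \cong e \times e$, so it too is isomorphic to $\eta \circ (e \times e) \circ \pi$. Theorem \ref{main} therefore holds with that comparison as its structure map.
\end{remark}

\end{document}
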